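# Growth of Sobolev norms at the scaling rate for the cubic NLS with harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the defocusing cubic Schrödinger equation with harmonic potential and every real $s>1$, we prove that the $\mathcal H^s$ norm grows at most like $t^{(s-1)/2}(\log t)^{(s-1)/4}$ in dimension two and like $t^{s-1}$ in dimension three. The previous bounds were $t^{2(s-1)/3+\varepsilon}$ and $t^{s-1+\varepsilon}$. Our estimates are uniform on bounded sets of the energy space, and in this uniform form both powers of $t$ are optimal.

## 1. Introduction

Let $d\in\{2,3\}$ and $H=-\Delta+|x|^2$. Let $\mathcal H^s$ be the space with norm $\|f\|_s=\|H^{s/2}f\|_{L^2(\mathbb R^d)}$. We consider
$$i\partial_tu=Hu+|u|^2u,\qquad (t,x)\in\mathbb R\times\mathbb R^d.\tag{1}$$

**Previous results.** To my knowledge, the best known bounds for $s>1$ are
$$\|u(t)\|_s\le C\langle t\rangle^{\frac23(s-1)+\varepsilon}\quad(d=2),\qquad \|u(t)\|_s\le C\langle t\rangle^{s-1+\varepsilon}\quad(d=3),$$
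with $C$ depending on $\varepsilon>0$ and $\|u(0)\|_s$. The first is due to Planchon, Tzvetkov and Visciglia [PTV] for even integers $s$. Song, Zhang and Zheng [SZZ] extended it to all $s>1$ and proved the second. The exponent $\frac23(s-1)$ goes back to [CDKS] for the equation without potential. On the waveguide $\mathbb R\times\mathbb T$, a different problem, Takaoka [Ta] obtained $\frac12(s-1)+\varepsilon$.

**New results.** Put
$$\Phi_2(t)=\langle t\rangle^{1/2}\log^{1/4}(2+|t|),\qquad \Phi_3(t)=\langle t\rangle .$$

**Theorem 1.** *Let $d\in\{2,3\}$, $s>1$ and $R,\varepsilon>0$. There is $C=C(s,R,\varepsilon)$ such that every solution $u\in C(\mathbb R;\mathcal H^s)$ of (1) with $\|u(0)\|_1\le R$ satisfies*
$$\|u(t)\|_s\le(1+\varepsilon)\|u(0)\|_s+C\,\Phi_d(t)^{s-1}\qquad\text{for all }t\in\mathbb R.$$

In dimension two the exponent drops from $\frac23(s-1)$ to $\frac12(s-1)$. In dimension three the loss $t^\varepsilon$ is removed. In both, the coefficient of the growing term depends on the data only through $R$. Neither power of $t$ in Theorem 1 can be lowered:

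**Theorem 2.** *Let $d\in\{2,3\}$, $s>1$ and $R>0$. There are $c>0$, times $t_n\to\infty$, and solutions $u_n$ of (1) with Schwartz data and $\|u_n(0)\|_1\le R$, such that*
$$\|u_n(t_n)\|_s\ge(1+c)\|u_n(0)\|_s+c\,t_n^{(s-1)/(4-d)}.$$

Theorem 2 concerns estimates of the uniform type in Theorem 1. It does not give a single solution with unbounded norm, and it does not exclude better bounds with a different dependence on the data. I do not know whether the logarithm in $\Phi_2$ is needed.

**Method.** As in the upside-down $I$-method [So, SZZ], we estimate the increments of the part of $\|u\|_s^2$ above a frequency $N$. The nonresonant part is integrated by parts in time, in the spirit of the correction terms of [CKSTT].

In dimension two, bilinear Strichartz estimates bound the interaction of three waves of frequency $N$ with one of frequency $1$ only by the relative amount $N^{-3/2}$. This gives the exponent $\frac23$. We replace them by a quadrilinear estimate (Proposition 5) and obtain $N^{-2}\sqrt{\log N}$. Its core is an inequality of nonlinear Loomis–Whitney type, as in [BCW, BHHT], which we prove directly.

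Theorem 2 uses the link between (1) and the continuous resonant equation, known from [GHT].

## 2. Preliminaries

We write $\langle f,g\rangle=\int f\bar g$, $D=-i\nabla$ and $\mathcal D=\partial_t+iH$, so that (1) reads $\mathcal Du=-i|u|^2u$. The letter $Z$ denotes any of the $2d$ operators $x_j,D_j$, so $H=\sum_ZZ^2$. For $\mathbf f=(f_1,\dots,f_4)$ set
$$\Lambda(\mathbf f)=\int_{\mathbb R^d}f_1\bar f_2f_3\bar f_4\,dx .$$
Let $\pi_\lambda$, $\lambda\in d+2\mathbb N_0$, be the eigenprojections of $H$. We say that $f$ has *spectrum in* $E$ if $\pi_\lambda f=0$ for $\lambda\notin E$.

Fix a smooth even function $\eta:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and vanishing outside $(-2,2)$. For vectors, $\eta(x)$ means $\eta(|x|)$. Implicit constants may depend on $s$, $R$ and fixed cutoff functions.

**Products.** For $\sigma\ge0$ one has $\|f\|_\sigma\sim\|\langle D\rangle^\sigma f\|_0+\|\langle x\rangle^\sigma f\|_0$ [DG]. The usual Sobolev product estimate therefore gives
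$$\|f_1\bar f_2f_3\|_\sigma\lesssim\sum_j\|f_j\|_\sigma\prod_{l\ne j}\|f_l\|_{L^\infty}.\tag{2}$$
Agmon's inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_1\|f\|_2$ gives
$$\|f\|_{L^\infty}\lesssim K^{1/2}\|f\|_1\quad\text{if $f$ has spectrum in }[0,2K^2].\tag{3}$$

**The lens transform** (see [Ca]). For $|t|<\pi/4$ and $\tau=\frac12\tan2t$,
$$(e^{-itH}f)(x)=(\cos2t)^{-d/2}e^{-i\tau|x|^2}(e^{i\tau\Delta}f)(x/\cos2t).$$
Since $d\tau/dt=(\cos 2t)^{-2}=1+4\tau^2$, it follows that
$$\Lambda(e^{-itH}\mathbf f)\,dt=(1+4\tau^2)^{(d-2)/2}\Lambda(e^{i\tau\Delta}\mathbf f)\,d\tau.\tag{4}$$

**Strichartz estimates.** Let $q\ge2$, $2\le r<\infty$ and $\frac2q+\frac dr=\frac d2$. Then $\|e^{i\tau\Delta}f\|_{L^q(\mathbb R;L^r)}\lesssim\|f\|_0$ [KT]. By the lens transform, the same holds for $e^{-itH}$ on intervals $J$ of length at most $2$.

The operator $e^{itH}Ze^{-itH}$ is a linear combination of the $Z$'s with bounded coefficients. So if $W$ is a product of $k\geq 0$ operators $Z$ and $t_0\in J$, Duhamel's formula gives
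$$\|Wv\|_{L^q(J;L^r)}\lesssim\|v(t_0)\|_k+\|\mathcal Dv\|_{L^1(J;\mathcal H^k)}.\tag{5}$$

Let $I=[-\frac12,\frac12]$. Let $p=2$ if $d=2$ and $p=\frac32$ if $d=3$, and define
$$\|v\|_{X^\sigma}=\|v(0)\|_\sigma+\|\mathcal Dv\|_{L^p(I;\mathcal H^\sigma)}.$$
This norm controls $\sup_I\|v(t)\|_\sigma$, and
$$\int_I\int|v_1v_2v_3v_4|\,dx\,dt\lesssim\|v_1\|_{X^0}\|v_2\|_{X^0}\|v_3\|_{X^0}\|v_4\|_{X^1}.\tag{6}$$
For $d=2$, put all factors in $L^4_{t,x}$. For $d=3$, put the first three in $L^{10/3}_{t,x}$ and the last in $L^{10}_tW^{1,30/13}_x\subset L^{10}_{t,x}$.

**Lemma 3.** *Equation (1) is globally well posed in $\mathcal H^\sigma$ for $\sigma\ge1$. If $\|u(0)\|_1\le R$, then for all $t_0$,*
$$\|u(t_0)\|_1\lesssim1,\qquad\|u(t_0+\cdot)\|_{X^\sigma}\lesssim_\sigma\|u(t_0)\|_\sigma .$$

*Proof.* On a short interval $J\ni t_0$ put $n_\sigma(v)=\|v(t_0)\|_\sigma+\|\mathcal Dv\|_{L^1(J;\mathcal H^\sigma)}$. Use (5) with $(q,r)=(4,4)$ if $d=2$ and $(3,\frac{18}5)$ if $d=3$. In both cases $W^{1,r}\subset L^\infty$, so $\|v\|_{L^{2p}(J;L^\infty)}\lesssim n_1(v)$. By (2),
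$$\||v|^2v\|_{L^p(J;\mathcal H^\sigma)}\lesssim n_1(v)^2n_\sigma(v).$$
Passing to $L^1(J)$ gains the factor $|J|^{1-1/p}$. The usual contraction argument gives local well-posedness, with $n_\sigma(u)\le2\|u(t_0)\|_\sigma$ and $|J|$ depending only on $\sigma$ and $\|u(t_0)\|_1$.

Conservation of $\|u\|_1^2+\frac12\|u\|_{L^4}^4$ bounds $\|u(t_0)\|_1$, so the solution is global. Finally, cover $t_0+I$ by boundedly many such intervals and apply the displayed estimate on each. ∎

The next lemma is known (see [BPT]). We include a short proof.

**Lemma 4.** *Let $A\ge1$. If three of the $f_j$ have spectrum in $[0,A]$ and the other has spectrum in $[540A,\infty)$, then $|\Lambda(\mathbf f)|\lesssim A^{3/2}2^{-A}\prod_j\|f_j\|_0$.*

*Proof.* Conjugation preserves spectra. So we may estimate $\int f_1f_2f_3f_4$, where $\|f_j\|_0=1$ and $f_4$ has the high spectrum.

Each $Z$ is a combination of a creation and an annihilation operator. If $f$ has spectrum in $[0,A']$, then $Zf$ has spectrum in $[0,A'+2]$ and $\|Zf\|_0\le\sqrt{A'}\|f\|_0$.

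Let $k=\lfloor A\rfloor$. By the Leibniz rule, $H^k(f_1f_2f_3)$ is a sum of at most $6^k3^{2k}=54^k$ terms $W_1f_1\cdot W_2f_2\cdot W_3f_3$, where the $W_j$ are words in the $Z$'s of total length $2k$. All factors have spectrum in $[0,5A]$. Since $\mathcal H^1\subset L^6$, each term has $L^2$ norm at most $C(5A)^{k+3/2}$. Now pair with $H^{-k}f_4$, whose norm is at most $(540A)^{-k}$. ∎

## 3. A quadrilinear estimate in dimension two

Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi\ge0$ and $\int\chi=1$. In this section $d=2$.

**Proposition 5.** *For $j=1,2,3$, let $L_j\ge2$ and let $v_j(t)$ have spectrum in $[L_j^2/4,\infty)$. Put $L=\max L_j$ and $K=\min L_j$. Then*
$$\Big|\int\chi(t)\Lambda(\mathbf v(t))\,dt\Big|\lesssim\bigg(\frac1K+\sqrt{\frac{\log K}{LK}}\bigg)\|v_4\|_{X^1}\prod_{j=1}^3\|v_j\|_{X^0}.$$

By the symmetries of $\Lambda$ and complex conjugation, the function measured in $X^1$ may occupy any of the four slots.

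For $\omega\in\mathcal S(\mathbb R)$ put $\mathcal Q(\omega;\mathbf f)=\int\omega(\tau)\Lambda(e^{i\tau\Delta}\mathbf f)\,d\tau$. The $L^4$ Strichartz estimate gives
$$|\mathcal Q(\omega;\mathbf f)|\lesssim\|\omega\|_{L^\infty}\prod_{j=1}^4\|f_j\|_0.\tag{7}$$

**Lemma 6.** *Suppose $\hat f_j$ is supported in $\{|\xi|\ge\kappa_j\}$ for $j=1,2,3$, and put $\kappa=\min\kappa_j>0$, $\kappa^*=\max\kappa_j$. Suppose $\hat f_4$ is supported in $\{|\xi|\le\kappa/2\}$ and $\hat\omega$ in $[-\kappa^2/4,\kappa^2/4]$. Then*
$$|\mathcal Q(\omega;\mathbf f)|\lesssim(\kappa\kappa^*)^{-1/2}\|\hat\omega\|_{L^1}\|\hat f_4\|_{L^1}\prod_{j=1}^3\|f_j\|_0 .$$

*Proof.* By (7) and density, we may assume the $\hat f_j$ are bounded and compactly supported. Write the four frequencies as $\xi_1=\xi+a$, $\xi_2=\xi+a+b$, $\xi_3=\xi+b$, $\xi_4=\xi$. Then $|\xi_1|^2-|\xi_2|^2+|\xi_3|^2-|\xi_4|^2=-2a\cdot b$.

Fix $|\xi|\le\kappa/2$, and put $g_j=|\hat f_j(\xi+\cdot)|$ and $k(y)=|\hat\omega(-2y)|$. It suffices to prove
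$$\iint k(a\cdot b)\,g_1(a)g_3(b)g_2(a+b)\,da\,db\lesssim(\kappa\kappa^*)^{-1/2}\|k\|_{L^1}\prod_{j=1}^3\|g_j\|_{L^2}.\tag{8}$$

The function $g_j$ vanishes on the disc of radius $\kappa_j/2$. So wherever the integrand is nonzero, $\max(|a|,|b|)\ge\kappa^*/4$ and $|a\cdot b|\le\kappa^2/8\le|a||b|/2$. In particular the angle between $a$ and $b$ lies in $[60^\circ,120^\circ]$.

Cut the plane into 24 sectors of opening $15^\circ$, and cut each sector along the circle of radius $\kappa^*/4$. We may restrict each of $g_1$ and $g_3$ to one of these 48 pieces. If the integrand is then not identically zero, one of the two pieces lies outside that circle, and any two vectors from the two pieces make an angle in $[30^\circ,150^\circ]$. Hence
$$|\det(a,b)|\ge\kappa\kappa^*/16\quad\text{whenever }g_1(a)g_3(b)\ne0 .$$

The left side of (8) equals $\int hg_2$, where $h(z)=\int k(a\cdot(z-a))g_1(a)g_3(z-a)\,da$. By Cauchy–Schwarz,
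$$h(z)^2\le\int k(a\cdot z-|a|^2)g_1(a)^2\,da\int k(b\cdot z-|b|^2)g_3(b)^2\,db .$$
Integrate in $z$, using the linear change of variables $z\mapsto(a\cdot z,b\cdot z)$:
$$\|h\|_{L^2}^2\le\|k\|_{L^1}^2\iint\frac{g_1(a)^2g_3(b)^2}{|\det(a,b)|}\,da\,db .$$
This proves (8). ∎

A function with high spectrum can still have low Euclidean frequencies. The next lemma shows that this part stays far from the origin.

**Lemma 7.** *There is $c_0\in(0,1)$ such that the following holds. If $M\ge2$, $\kappa=c_0M$, $|\tau|\le1$ and $f$ has spectrum in $[M^2/4,\infty)$, then*
$$\|\eta(x/\kappa)e^{i\tau\Delta}\eta(D/\kappa)f\|_0\lesssim M^{-2}\|f\|_0.$$

*Proof.* Put $Y=e^{-i\tau\Delta}xe^{i\tau\Delta}=x+2\tau D$ and $T=\eta(Y/\kappa)\eta(D/\kappa)$. The left side equals $\|Tf\|_0$. Constants in this proof do not depend on $c_0$.

Choose $\zeta_j\in C_c^\infty(\mathbb R^2)$ with $\zeta_j(y)=y_j$ for $|y|\le2$. The pair $(Y,D)$ is unitarily equivalent to $(x,D)$. Schur's test on the kernel therefore gives $\|[\eta(Y/\kappa),\zeta_j(D/\kappa)]\|\lesssim\kappa^{-2}$. Also $\|[Y_j,\eta(D/\kappa)]\|\lesssim\kappa^{-1}$. So, in operator norm,
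$$TD_j=\kappa\zeta_j(D/\kappa)T+O(\kappa^{-1}),\qquad TY_j=\kappa\zeta_j(Y/\kappa)T+O(\kappa^{-1}).$$
Since $x_j=Y_j-2\tau D_j$, every $Z$ satisfies $\|TZh\|_0\lesssim\kappa\|Th\|_0+\kappa^{-1}\|h\|_0$. Applying this twice and summing over $Z$ gives
$$\|THg\|_0\lesssim\kappa^2\|Tg\|_0+\|g\|_0+\kappa^{-1}\|g\|_1 .$$

Let $\beta\le1$ be the norm of $T$ restricted to functions with spectrum in $[M^2/4,\infty)$. Taking $g=H^{-1}f$ yields $\beta\le Cc_0^2\beta+Cc_0^{-1}M^{-2}$. Choose $c_0$ with $Cc_0^2\le\frac12$. ∎

*Proof of Proposition 5.* Normalize the four norms to be $1$. Put $\kappa_j=c_0L_j$ and $\kappa=c_0K$.

Write $v_j(t)=e^{-itH}b_j(\tau)$ and $\chi(t)=\tilde\chi(\tau)$, where $\tau=\frac12\tan2t$ ranges over a compact subinterval of $(-1,1)$. Since $\partial_t(e^{itH}v_j)=e^{itH}\mathcal Dv_j$ and $p=2$, each $b_j$ has bounded $W^{1,2}$ norm in $\tau$. Here and below, values are measured in $L^2$ for $j\le3$ and in $\mathcal H^1$ for $j=4$.

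Extend $b_j$ to $\mathbb R$ by reflection and cutoff, which preserves its spectrum. Write $b_j(\tau)=\int e^{i\tau\nu}f_j(\nu)\,d\nu$. By Plancherel and Cauchy–Schwarz,
$$\int\|f_j(\nu)\|\,d\nu\lesssim1,\qquad\int_{|\nu|>\kappa^2/32}\|f_j(\nu)\|\,d\nu\lesssim K^{-1}.$$
By (4), with $\mu=\nu_1-\nu_2+\nu_3-\nu_4$,
$$\int\chi\,\Lambda(\mathbf v)\,dt=\int_{\mathbb R^4}\mathcal Q\big(e^{i\mu\tau}\tilde\chi;f_1(\nu_1),\dots,f_4(\nu_4)\big)\,d\nu .$$
By (7), the region where some $|\nu_j|>\kappa^2/32$ contributes $O(K^{-1})$. It remains to show
$$|\mathcal Q(e^{i\mu\tau}\tilde\chi;\mathbf f)|\lesssim K^{-1}+(\log K)^{1/2}(LK)^{-1/2}\tag{9}$$
when $|\mu|\le\kappa^2/8$, $\|f_4\|_1\le1$, and for $j\le3$ the function $f_j$ has $\|f_j\|_0\le1$ and spectrum in $[L_j^2/4,\infty)$. We make three modifications, each at cost $O(K^{-1})$.

(i) For $j=1,2,3$ in turn, replace $f_j$ by $(1-\eta(D/\kappa_j))f_j$. Let $V=e^{i\tau\Delta}\eta(D/\kappa_j)f_j$ and $U=e^{i\tau\Delta}f_4$. Put the other two factors in $L^4_{\tau,x}$. With norms taken over $|\tau|\le1$, the error is at most a constant times
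$$\|VU\|_{L^2_{\tau,x}}\le\|\eta(x/\kappa_j)V\|_{L^\infty_\tau L^2_x}\|U\|_{L^2_\tau L^\infty_x}+\kappa_j^{-1}\|V\|_{L^4_{\tau,x}}\|xU\|_{L^4_{\tau,x}}\lesssim L_j^{-1}.$$
Here we used Lemma 7, the embedding $W^{1,4}\subset L^\infty$, and $xU=e^{i\tau\Delta}xf_4+2\tau e^{i\tau\Delta}Df_4$.

(ii) Restrict $\hat f_4$ to $\{|\xi|\le\kappa/2\}$. The discarded part has $L^2$ norm $O(K^{-1})$, so (7) bounds the error. Afterwards, by Cauchy–Schwarz,
$$\|\hat f_4\|_{L^1}\lesssim\Big(\int_{|\xi|\le K}\langle\xi\rangle^{-2}d\xi\Big)^{1/2}\lesssim(\log K)^{1/2}.$$

(iii) Multiply the Fourier transform of $\tilde\chi$ by $\eta(16\,\cdot/\kappa^2)$. This changes $\tilde\chi$ by $O(K^{-2})$ in $L^\infty$, so (7) bounds the error. The resulting weight $\omega$, including the factor $e^{i\mu\tau}$, satisfies $\|\hat\omega\|_{L^1}\lesssim1$ and $\operatorname{supp}\hat\omega\subset[-\kappa^2/4,\kappa^2/4]$.

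Lemma 6 now gives (9). ∎

## 4. Almost conservation at high frequency

From now on $d\in\{2,3\}$ again. In Sections 4 and 5, the letters $K,L,L',M,N$ denote elements of $\{2,4,8,\dots\}$.

Let $u$ solve (1) with Schwartz data and $\|u(0)\|_1\le R$. By Lemma 3, all eigenfunction expansions below converge rapidly. Put
$$F(\lambda)=\lambda_+^s\big(1-\eta(\lambda/N^2)\big),\qquad E_N(t)=\langle F(H)u(t),u(t)\rangle .$$
For $\lambda>0$ we have $|F^{(k)}(\lambda)|\lesssim_k\lambda^{s-k}$, uniformly in $N$.

**Proposition 8.**

(a) *For $d\in\{2,3\}$ and $t\in I$, we have $|E_N(t)-E_N(0)|\lesssim N^{-1}\|u(0)\|_s^2$.*

(b) *For $d=2$, we have $\big|\int\chi E_N'\,dt\big|\lesssim N^{-2}(\log N)^{1/2}\|u(0)\|_s^2$.*

*Proof.* For a function $m(\lambda_1,\dots,\lambda_4)$ set
$$\Lambda_m(\mathbf f)=\sum_\lambda m(\lambda)\Lambda(\pi_{\lambda_1}f_1,\dots,\pi_{\lambda_4}f_4).$$
Let $\epsilon_n=(-1)^{n+1}$, $\Omega=\sum_n\epsilon_n\lambda_n$ and $S=\sum_n\epsilon_nF(\lambda_n)$. By (1) and symmetrization,
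$$E_N'=2\operatorname{Im}\langle|u|^2u,F(H)u\rangle=\tfrac i2\Lambda_S(u,u,u,u).$$

**Step 1: decomposition.** Let $\psi(y)=\eta(y)-\eta(4y)$, $u_L=\psi(H/L^2)u$ and $u_{\le L}=\eta(H/L^2)u$. Then $u_L$ has spectrum in $[L^2/4,2L^2]$. Since $H\ge2$, we have $u_{\le1}=0$ and $u=\sum_Lu_L$. Since $p\le2$, Minkowski's inequality and Lemma 3 give
$$\sum_L\|u_L\|_{X^s}^2\lesssim\|u(0)\|_s^2,\qquad\sum_K\alpha_K^2\lesssim1,\quad\text{where }\alpha_K=\|u_K\|_{X^1}.\tag{10}$$

Expand each slot dyadically and order the four frequencies, breaking ties by slot number. Call the three largest $L\ge L'\ge K$, and sum over the smallest. This writes $\Lambda_S(u,u,u,u)$ as a sum, over 24 orderings and over $L\ge L'\ge K$, of blocks $\Lambda_S(\mathbf v)$. In each block, $\mathbf v$ is a permutation of
$$(u_L,u_{L'},u_K,w),\qquad w\in\{u_{\le K},u_{\le K/2}\}.$$
A block vanishes unless $L\ge N$, because $F=0$ on $[0,N^2]$.

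Suppose $L'\le L/128$. Apply Lemma 4 with $A=L^2/8192$ to each of the $O(L^8)$ quadruples of eigenvalues, using $|S|\lesssim L^{2s}$. At each time, all these blocks together contribute $O(N^{-2}\|u\|_0^4)$. By conservation of mass this is acceptable in both (a) and (b).

From now on $L'\sim L$. Put $B=\|u_L\|_{X^0}\|u_{L'}\|_{X^0}$. By (10) and Lemma 3,
$$\sum_{L'\sim L}L^{2s}B\lesssim\|u(0)\|_s^2,\qquad\|u_K\|_{X^0}\lesssim K^{-1}\alpha_K,\qquad\|w\|_{X^1}\lesssim1.\tag{11}$$

**Step 2: the symbol.** We separate variables as in [Ha]. Let $\mathcal A$ be the Banach algebra of functions $m(\lambda)=\int_{\mathbb R^4}e^{i\theta\cdot\lambda}d\nu(\theta)$, normed by the total variation of the measure $\nu$. For such $m$,
$$\Lambda_m(\mathbf v)=\int\Lambda\big((e^{i\epsilon_n\theta_nH}v_n)_{n=1}^4\big)\,d\nu(\theta).$$
The operators $e^{i\theta_n H}$ preserve spectra, commute with $\mathcal D$, and are isometries of $\mathcal H^\sigma$ and $X^\sigma$. So every estimate for $\Lambda$ in terms of these norms holds for $\Lambda_m$, with the extra factor $\|m\|_{\mathcal A}$.

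We claim that, on the spectral support of a block,
$$S=L^{2s-2}(\Omega\,m_0+K^2m_1),\qquad\|m_0\|_{\mathcal A}+\|m_1\|_{\mathcal A}\lesssim1.\tag{12}$$
Let $j,j'$ be the slots of $u_L,u_{L'}$, and put
$$G=\frac{\epsilon_jF(\lambda_j)+\epsilon_{j'}F(\lambda_{j'})}{\epsilon_j\lambda_j+\epsilon_{j'}\lambda_{j'}}.$$
When the two signs differ, this means $G=\int_0^1F'(r\lambda_j+(1-r)\lambda_{j'})\,dr$. In either case,
$$S=\Omega G+\sum_{n\ne j,j'}\epsilon_n\big(F(\lambda_n)-\lambda_nG\big).$$

The norm of $\mathcal A$ is invariant under dilations. For $\lambda_j,\lambda_{j'}\sim L^2$, the quantity $L^{2-2s}G$ is a smooth function of $(\lambda_j,\lambda_{j'})/L^2$ with uniformly bounded derivatives. After a smooth cutoff, $G$ therefore has norm $O(L^{2s-2})$ in $\mathcal A$.

In the other two slots $2\le\lambda_n\le2K^2$, so
$$\lambda_n=\lambda_n\,\eta\Big(\frac{\lambda_n}{4K^2}\Big),\qquad F(\lambda_n)=\sum_{M\le2K}F(\lambda_n)\psi(\lambda_n/M^2).$$
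The right sides have norms $O(K^2)$ and $O(K^{2s})$. Since $K^{2s}\le K^2L^{2s-2}$, this proves (12).

Let $\mathcal D_n\mathbf v$ denote $\mathbf v$ with $\mathcal D$ applied in slot $n$. We have $\frac d{dt}\Lambda_m(\mathbf v)=-i\Lambda_{\Omega m}(\mathbf v)+\sum_n\Lambda_m(\mathcal D_n\mathbf v)$. Thus (12) gives
$$L^{2-2s}\Lambda_S(\mathbf v)=i\frac d{dt}\Lambda_{m_0}(\mathbf v)-i\sum_{n=1}^4\Lambda_{m_0}(\mathcal D_n\mathbf v)+K^2\Lambda_{m_1}(\mathbf v).\tag{13}$$

**Step 3: proof of (a).** Put the two highest-frequency factors in $L^2_x$ and the other two in $L^\infty_x$. By (3),
$$\sup_I|\Lambda_{m_0}(\mathbf v)|+\sum_n\int_I|\Lambda_{m_0}(\mathcal D_n\mathbf v)|\,dt\lesssim KB.$$
By (6) and (11), also $K^2\int_I|\Lambda_{m_1}(\mathbf v)|\,dt\lesssim KB$. So (13) yields
$$\Big|\int_0^t\Lambda_S(\mathbf v)\,dt'\Big|\lesssim L^{2s-2}KB.$$
Summing over $K\le L$ gives $L^{2s-1}B$. Since $L\ge N$, (11) proves (a).

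**Step 4: proof of (b).** Now $d=p=2$. Integrate (13) against $\chi$ and consider the three terms on the right.

In the first term, integrate by parts and use (6). This gives $O(K^{-1}B)$.

In the second term there are two cases. If $\mathcal D$ falls on one of $u_L,u_{L'},u_K$, put that factor in $L^2_{t,x}$, the other two in $L^4_{t,x}$, and $w$ in $L^\infty_{t,x}$. If it falls on $w$, put $\mathcal Dw$ in $L^2_tL^\infty_x$ and the other factors in $L^\infty_tL^2_x$, $L^4_{t,x}$, $L^4_{t,x}$. By (3) and (5), both cases give $O(K^{1/2}B\|u_K\|_{X^0})=O(K^{-1/2}B)$.

By Proposition 5 and (11), the third term is bounded by a constant times
$$K^2\bigg(\frac1K+\sqrt{\frac{\log K}{LK}}\bigg)B\,\frac{\alpha_K}K\lesssim\Big(\alpha_K+(K/L)^{1/2}(\log L)^{1/2}\Big)B.$$

By (10) and Cauchy–Schwarz, $\sum_{K\le L}\alpha_K\lesssim(\log L)^{1/2}$. Therefore
$$\sum_{K\le L'}\Big|\int\chi\,\Lambda_S(\mathbf v)\,dt\Big|\lesssim L^{-2}(\log L)^{1/2}\,L^{2s}B.$$
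Summing over $L'\sim L\ge N$ with (11) proves (b). ∎

## 5. Proof of Theorem 1

By spectral truncation of the data and continuity of the flow, we may assume that $u(0)$ is Schwartz. We have
$$0\le\|u(t)\|_s^2-E_N(t)\le(2N^2)^{s-1}\|u(t)\|_1^2\le C_1N^{2s-2}.$$
Put
$$y(t)=E_N(t)+C_1N^{2s-2},\qquad \tilde y(t)=\int\chi(t')y(t+t')\,dt',$$
so that $\|u(t)\|_s^2\le y(t)$. Let $\rho(N)=N^{-2}(\log N)^{1/2}$ if $d=2$, and $\rho(N)=N^{-1}$ if $d=3$.

Since $\sup_t\|u(t)\|_1\lesssim1$, Proposition 8 applies uniformly to all time translates of $u$. It gives
$$|\tilde y(t)-y(t)|\lesssim N^{-1}y(t),\qquad|\tilde y'(t)|\lesssim\rho(N)y(t).$$
The first bound follows from (a). For $d=2$ the second is (b). For $d=3$ it follows from (a) and the identity $\tilde y'(t)=-\int\chi'(t')\big(y(t+t')-y(t)\big)dt'$.

For large $N$, Gronwall's inequality applied to $\tilde y$ yields
$$\|u(t)\|_s^2\le(1+CN^{-1})\,e^{C\rho(N)|t|}\big(\|u(0)\|_s^2+C_1N^{2s-2}\big).$$
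Given $t$, choose a dyadic $N\in[\gamma\Phi_d(t),2\gamma\Phi_d(t)]$, where $\gamma$ is large. Then $N^{-1}+\rho(N)|t|\lesssim\gamma^{-1}$, uniformly in $t$. For $\gamma=\gamma(s,R,\varepsilon)$ large enough, the prefactor is at most $(1+\varepsilon)^2$. Taking square roots proves the theorem. ∎

## 6. Proof of Theorem 2

For $\phi\in\mathcal S(\mathbb R^d)$ and $U=e^{i\tau\Delta}\phi$, define
$$\Gamma(\phi)=\operatorname{Im}\int_{\mathbb R}\langle|U|^2U,(-\Delta)^sU\rangle\,d\tau .$$
The integral converges because $\|U(\tau)\|_{L^6}^3\lesssim\langle\tau\rangle^{-d}$.

**Lemma 9.** *There is $\phi\in\mathcal S$ with $\Gamma(\phi)>0$ and $\|\phi\|_1\le R$.*

*Proof.* The functional $\Gamma$ is homogeneous and $\Gamma(\bar\phi)=-\Gamma(\phi)$. So it suffices to show $\Gamma\not\equiv0$.

Let $\mathcal B(\phi_1,\dots,\phi_4)$ be the sum over $n$ of $\epsilon_n\int_{\mathbb R}\Lambda(e^{i\tau\Delta}\phi_1,\dots,e^{i\tau\Delta}\phi_4)\,d\tau$, with $(-\Delta)^s$ inserted in slot $n$. Then $\mathcal B(\phi,\phi,\phi,\phi)=-4i\Gamma(\phi)$. For $\phi=\sum z_j\phi_j$, the coefficient of $z_1\bar z_2z_3\bar z_4$ in this expression is $4\mathcal B(\phi_1,\dots,\phi_4)$. So it suffices to show $\mathcal B\not\equiv0$.

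Take $\hat\phi_1,\dots,\hat\phi_4$ to be nonnegative smooth bumps with small supports, centred and positive at $e_1$, $e_1+e_2$, $e_2$, $0$ respectively. In the variables of Lemma 6, $\mathcal B$ is a nonzero multiple of $\int_{\mathbb R}\int e^{2i\tau a\cdot b}\Psi\,da\,db\,d\xi\,d\tau$, where
$$\Psi=\Big(\sum_n\epsilon_n|\xi_n|^{2s}\Big)\prod_n\hat\phi_n(\xi_n).$$
On the support of $\Psi$, the bracket is close to $2-2^s<0$ and $a_1$ is close to $1$. Use $a\cdot b$ as a coordinate in place of $b_1$. By Fourier inversion, $\mathcal B$ is a nonzero multiple of the integral of $\Psi/a_1$ over $\{a\cdot b=0\}$. This integral is negative, because $\Psi\le0$ everywhere and $\Psi<0$ at $(a,b,\xi)=(e_1,e_2,0)$. ∎

Fix this $\phi$, on which constants may now depend. Let $\delta\in(0,1)$ be a small constant to be chosen. For $n\in\mathbb N$ put
$$t_n=n\pi/2,\qquad N=(n/\delta)^{1/(4-d)},\qquad f(x)=N^{d/2-1}\phi(Nx).$$
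Let $u$ be the solution with $u(0)=f$. With $H_N=-\Delta+N^{-4}|x|^2$, we have $\|f\|_\sigma=N^{\sigma-1}\|H_N^{\sigma/2}\phi\|_0$. In particular $\|f\|_1\le R$.

**Step 1: a trilinear estimate.** Fix an integer $k\ge s$ and put $\|g\|_*=\|g\|_0+N^{-k}\|g\|_k$. Then $\|f\|_*\lesssim N^{-1}$. By interpolation, $\|g\|_\sigma\le N^\sigma\|g\|_*$ for $0\le\sigma\le k$.

On an interval $J$ of length at most $\pi/2$ with left endpoint $t_0$, put $[v]=\|v(t_0)\|_*+\int_J\|\mathcal Dv\|_*\,dt$. We claim that
$$\int_J\|v_1\bar v_2v_3\|_*\,dt\lesssim N^{d-2}[v_1][v_2][v_3].\tag{14}$$
For $d=2$, (5) gives $\|Wv\|_{L^3_tL^6_x}\lesssim N^l[v]$ for each word $W$ of length $l\le k$. The claim then follows from the Leibniz rule and Hölder's inequality. For $d=3$, it follows from (2) and the bound
$$\|v\|_{L^2_tL^\infty_x}\lesssim\|v\|_{L^2_tL^6_x}^{1/2}\|\nabla v\|_{L^2_tL^6_x}^{1/2}\lesssim N^{1/2}[v],$$
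which combines the Gagliardo–Nirenberg inequality with (5).

**Step 2: expansion up to time $t_n$.** Let $V(t)=N\int_0^t\|\mathcal Du\|_*\,dt'$. On any such interval $J\subset[0,t]$,
$$[u]\lesssim N^{-1}(1+V(t)),\qquad[u-e^{-itH}f]\le N^{-1}V(t).$$
Sum (14) over at most $n$ intervals and use $nN^{d-4}=\delta$. This gives $V(t)\lesssim\delta(1+V(t))^3$ for $0\le t\le t_n$. If $\delta$ is small, continuity gives $V(t_n)\lesssim\delta$.

Now replace $u$ by $e^{-itH}f$ inside Duhamel's integral. By (14), the error in $\|\cdot\|_*$ is
$$O(nN^{d-2}\cdot N^{-2}\cdot\delta N^{-1})=O(\delta^2N^{-1}).$$
The new integrand is $\pi/2$-periodic in $t$, because $e^{-i\pi H/2}g(x)=e^{-i\pi d/2}g(-x)$. Hence
$$e^{it_nH}u(t_n)=f-in\mathcal T+r,\qquad\mathcal T=\int_{-\pi/4}^{\pi/4}e^{itH}\big(|e^{-itH}f|^2e^{-itH}f\big)\,dt,$$
with $\|n\mathcal T\|_*\lesssim\delta N^{-1}$ and $\|r\|_*\lesssim\delta^2N^{-1}$. It follows that
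$$\|u(t_n)\|_s^2=\|f\|_s^2+2n\operatorname{Im}\langle\mathcal T,H^sf\rangle+O(\delta^2N^{2s-2}).\tag{15}$$

**Step 3: the main term.** By (4) and scaling,
$$n\langle\mathcal T,H^sf\rangle=\delta N^{2s-2}\int_{\mathbb R}(1+4N^{-4}\tau^2)^{(d-2)/2}\big\langle|U|^2U,e^{i\tau\Delta}H_N^s\phi\big\rangle\,d\tau .$$

As $N\to\infty$, $H_N\to-\Delta$ on the common core $\mathcal S$, hence in the strong resolvent sense. So $h(H_N)\to h(-\Delta)$ strongly for the bounded continuous function $h(y)=|y|^s(1+|y|)^{-k}$. Consequently
$$H_N^s\phi=h(H_N)(1+H_N)^k\phi\longrightarrow(-\Delta)^s\phi\quad\text{in }L^2.$$
The integrand above is $O(\langle\tau\rangle^{-2})$ uniformly in $N$. By dominated convergence, (15) becomes
$$\|u(t_n)\|_s^2=\|f\|_s^2+\big(2\delta\Gamma(\phi)+O(\delta^2)+o(1)\big)N^{2s-2}\qquad(n\to\infty).$$

Fix $\delta$ so small that the bracket exceeds $\delta\Gamma(\phi)$ for all large $n$. Since $\|f\|_s\lesssim N^{s-1}$, we obtain $\|u(t_n)\|_s\ge\|f\|_s+c'N^{s-1}$ for some $c'>0$. Finally, $N^{s-1}$ is bounded below by a constant multiple of $\|f\|_s+t_n^{(s-1)/(4-d)}$. This proves Theorem 2. ∎
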